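\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\M}[1]{\mathsf{#1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Riesz bases of root vectors: a short proof]{Riesz bases of root vectors of indefinite Sturm-Liouville problems with two eigenparameter dependent boundary conditions: a short proof}
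\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binding and \'Curgus gave sufficient conditions for a regular indefinite Sturm-Liouville problem, with two boundary conditions affine in the eigenparameter, to have a Riesz basis of root vectors. We give a short proof of their theorems, based on a criterion which is insensitive to finite rank perturbations. The proof also removes most of their hypotheses at the endpoints of the interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $r(x)=-1$ on $[-1,0)$ and $r(x)=1-x$ on $[0,1]$. Do the root vectors of
\begin{equation}\label{ex}
\begin{aligned}
-f''&=\lambda\, r f\quad\text{on }[-1,1],\\
f'(1)&=\lambda f(-1),\\
-f'(-1)&=\lambda f(1)
\end{aligned}
\end{equation}
provide a Riesz basis of $L_{2,|r|}(-1,1)\oplus\nC^2$? Binding and \'Curgus \cite[Example~5.3]{BC3} showed that they do if $r$ is replaced by $\sgn x$. They also noted that their results leave \eqref{ex} undecided, because $r$ behaves differently at the two endpoints. We shall reprove those results by a short argument, from which it emerges that the endpoints play no role in \eqref{ex}.

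The general problem is
\begin{gather}
-(pf')'+qf=\lambda\, rf\quad\text{on }[-1,1],\label{sl}\\
\M{M}\V{b}(f)=\lambda\,\M{N}\V{b}(f),\qquad
\V{b}(f)=\begin{bmatrix}f(-1)&f(1)&(pf')(-1)&(pf')(1)\end{bmatrix}^T.\label{bc}
\end{gather}
Here $1/p,q,r$ are real integrable functions with $p(x)>0$ and $xr(x)>0$ almost everywhere, and $\M{M},\M{N}$ are $2\times4$ matrices. The problem is represented by a self-adjoint operator $A$ in a Krein space. We say that $A$ has the \emph{Riesz basis property} if bases of its root subspaces can be chosen whose union is a Riesz basis of that space.

For boundary conditions independent of $\lambda$, sufficient conditions on $r$ near the turning point $0$ go back to Beals \cite{Be} and to \'Curgus and Langer \cite{CL}. Volkmer \cite{V} showed that some such condition is needed, and Parfenov \cite{P} found the exact one for odd weights; see \cite{CDT} for more recent work. When the boundary conditions couple $f(-1)$ with $f(1)$, the endpoints can act as a second turning point \cite{BC1,CFK}. One $\lambda$-dependent boundary condition was treated in \cite{BC2}. Two were treated in \cite[Theorems~5.1, 5.2 and~6.1]{BC3}, and we know of no later proof of these three theorems.

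The proofs in \cite{BC3} rest on a criterion of \'Curgus \cite{C}, which asks for a positive homeomorphism $W$ of the Krein space preserving the form domain of $A$. The difficulty is to make $W$ positive and compatible with the boundary values at the same time. In \cite{BC3} this requires operators with arbitrarily prescribed boundary matrices, a hypothesis linking $-1$ to $1$ and, in the hardest case, an integral operator and off-diagonal blocks with carefully matched norms.

Our main observation, proved in Section~\ref{scrit}, is that $W$ need be positive, and even self-adjoint, only \emph{up to an operator of finite rank}. Its action on the boundary component $\nC^2$ is then unrestricted, and all the constructions just listed become unnecessary. What remains is to correct a sign at a single point, and Section~\ref{sloc} does this by one formula.

The result is Theorem~\ref{main}. The condition at $0$ used in \cite{BC3} suffices by itself, unless exactly one boundary condition has no derivatives in its $\lambda$-term and that term contains both $f(-1)$ and $f(1)$. In this exceptional case it is enough to add a condition at either one of the endpoints. We use no lemma from \cite{BC2} or \cite{BC3}, and the proof does not rely on the criterion of \cite{C}. Apart from classical operator theory, it needs only the description of $A$ from \cite{BC} recalled in Section~\ref{sop}, which is valid whether or not $A$ has the Riesz basis property.

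\section{The associated operator and its form domain}\label{sop}

As in \cite{BC3}, the following is assumed throughout. Put
\[
\M{Q}=i\begin{bmatrix}0&0&-1&0\\0&0&0&1\\1&0&0&0\\0&-1&0&0\end{bmatrix}=\M{Q}^{-1}.
\]

\begin{condition}\label{cbc}
The rows of $\M{M}$ and $\M{N}$ are four linearly independent vectors, $\M{MQM}^*=\M{NQN}^*=\M{0}$, and $i\M{MQN}^*$ is self-adjoint and invertible.
\end{condition}

Let $\Delta=-i(\M{MQN}^*)^{-1}$. The Krein space $\cK=L_{2,r}\oplus\nC^2_\Delta$ has inner product
\[
\bigl[(f,\V{y}),(g,\V{z})\bigr]=\int_{-1}^1 f\overline{g}\,r+\V{z}^*\Delta\V{y}
\]
and fundamental symmetry $J=J_0\oplus\sgn\Delta$, where $J_0$ is multiplication by $\sgn x$. Norms, adjoints, operator inequalities and Riesz bases refer to the Hilbert space $L_{2,|r|}\oplus\nC^2_{|\Delta|}$, whose inner product is $\la\cdot,\cdot\ra=[J\cdot,\cdot]$. The operator $A$ is given by
\[
A\bigl(f,\M{N}\V{b}(f)\bigr)=\bigl(\ell(f),\M{M}\V{b}(f)\bigr),\qquad
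\ell(f)=\frac1r\bigl(-(pf')'+qf\bigr),
\]
for all $f$ such that $f$ and $pf'$ are absolutely continuous and $\ell(f)\in L_{2,|r|}$.

Let $k\in\{0,1,2\}$ be the number of \emph{essential} boundary conditions; that is, $2-k$ is the rank of the last two columns of $\M{N}$. After row reduction of \eqref{bc} we may assume that the first row of $\M{N}$ is $[\,u\ \ v\ \ 0\ \ 0\,]\ne\M{0}$ if $k=1$, and that $\M{N}=[\,\M{I}\ \ \M{0}\,]$ if $k=2$. We write $\cF_{\max}$ for the space of absolutely continuous functions $f$ on $[-1,1]$ with $\int p|f'|^2<\infty$.

\begin{proposition}[{\cite[Theorems 3.3, 4.1 and 4.2]{BC}}]\label{known}
The operator $A$ is self-adjoint in the Krein space $\cK$ and has discrete spectrum. It is quasi-uniformly positive in the sense of \cite{CN}, so in particular $JA$ is bounded below. The form domain $\cF$ of $A$, that is, the domain of the closure of the form $[A\cdot,\cdot]$, is
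\begin{equation}\label{fd}
\cF=\begin{cases}
\{(f,z_1,z_2): f\in\cF_{\max},\ z_1,z_2\in\nC\},&k=0,\\
\{(f,\,uf(-1)+vf(1),\,z): f\in\cF_{\max},\ z\in\nC\},&k=1,\\
\{(f,f(-1),f(1)): f\in\cF_{\max}\},&k=2.
\end{cases}
\end{equation}
\end{proposition}

We give $\cF$ its form norm. Its embedding in $\cK$ is compact. Indeed, $(f,\V{z})\mapsto f$ is bounded from $\cF$ to $\cF_{\max}$, normed by $(\int p|f'|^2+\int|r||f|^2)^{1/2}$, by the closed graph theorem. Since $1/p$ is integrable, bounded sets in $\cF_{\max}$ are precompact in $C[-1,1]$ by the Arzel\`a-Ascoli theorem.

\section{A criterion modulo finite rank}\label{scrit}

In this section $A$ may be any self-adjoint operator in an infinite dimensional Krein space $\cK$ such that $A$ has discrete spectrum, $JA$ is bounded below, and the form domain $\cF$ is compactly embedded in $\cK$. A real shift of $A$ changes neither $\cF$ nor the root subspaces, so we assume that $A$ is boundedly invertible. Let $\ft$ be the closure of the form $[A\cdot,\cdot]$.

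We first recall the standard expansion in $\cF$. The space $(\cF,\ft)$ is a Pontryagin space, with $\kappa$ negative squares say. In it $T=A^{-1}|_{\cF}$ is compact and injective, and it is self-adjoint since $\ft[Tx,y]=[x,y]$. By Pontryagin's theorem \cite{IKL}, $T$ has a nonpositive invariant subspace of dimension $\kappa$. Take the eigenvalues of $T$ on this subspace and their conjugates, and let $\cE$ be the sum of the corresponding root subspaces of $T$. Then $\cE$ is the range of a $\ft$-self-adjoint Riesz projection of finite rank. Its $\ft$-orthogonal complement $\cF_+$ is $T$-invariant and positive, so $\ft[x,x]^{1/2}$ is an equivalent norm on $\cF_+$. By the spectral theorem, $(\cF_+,\ft)$ has an orthogonal basis of vectors $e_j$ with $Ae_j=\lambda_je_j$ and $\lambda_j$ real and nonzero. We normalize them by $\ft[e_j,e_j]=|\lambda_j|$. Then
\begin{equation}\label{orth}
\ft[x,e_j]=\lambda_j[x,e_j]\quad(x\in\cF),\qquad [e_i,e_j]=\delta_{ij}\sgn\lambda_j .
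\end{equation}
Each root subspace of $A$ either lies in $\cE$ or is spanned by finitely many $e_j$.

We also need an inequality for matrices. It comes from the Schur form, in the manner of Kahan \cite{Ka}. The Hilbert-Schmidt norm is denoted by $\|\cdot\|_{\HS}$.

\begin{lemma}\label{schur}
Let $\M{G}$ and $\M{R}$ be $n\times n$ matrices with $\M{G}=\M{G}^*$. If all eigenvalues of $\M{G}+\M{R}$ have modulus at most $C$, then $\|\M{G}\|\le C+\sqrt2\,\|\M{R}\|_{\HS}$.
\end{lemma}

\begin{proof}
After a unitary change of basis, $\M{G}+\M{R}$ is upper triangular. Let $\M{D}$ be the real part of its diagonal, so $\|\M{D}\|\le C$. The Hermitian matrix $\M{G}-\M{D}$ has entries $-\M{R}_{ij}$ below the diagonal and $-\operatorname{Re}\M{R}_{ii}$ on it. Hence $\|\M{G}-\M{D}\|\le\|\M{G}-\M{D}\|_{\HS}\le\sqrt2\,\|\M{R}\|_{\HS}$.
\end{proof}

For $K=0$ the next theorem is the sufficiency part of the criterion of \'Curgus \cite{C}, in the setting of discrete spectrum. Passing between two norms by means of the spectral radius is an idea familiar from the theorem of Krein and Lax on symmetrizable operators \cite{La}.

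\begin{theorem}\label{crit}
Let $W$ be a bounded operator on $\cK$ such that
\[
W\cF\subset\cF\qquad\text{and}\qquad JW=Y+K,
\]
where $Y=Y^*\ge I$ and $K$ is a bounded operator of finite rank. Then $A$ has the Riesz basis property.
\end{theorem}

\begin{proof}
\textbf{1.} \emph{We may assume that $\|K\|_{\HS}\le1/4$.} Write $K=\sum_{i=1}^m\la\cdot,x_i\ra y_i$ and subtract $\sum_{i=1}^m\la\cdot,x_i\ra w_i$ from $W$, with $w_i\in\cF$. The new operator still preserves $\cF$, and $K$ is replaced by $\sum_{i=1}^m\la\cdot,x_i\ra(y_i-Jw_i)$. Since $\cF$ is dense in $\cK$, this can be made as small as we please.

\smallskip
\textbf{2.} \emph{An eigenvalue bound.} By the closed graph theorem $W$ is bounded on $\cF$. So there is $C>0$ such that
\begin{equation}\label{Wb}
|\ft[Wx,y]|\le C\,\ft[x,x]^{1/2}\,\ft[y,y]^{1/2},\qquad x,y\in\cF_+ .
\end{equation}
Fix $n$ and define $U:\nC^n\to\cK$ by $U\V{c}=\sum_{j=1}^nc_je_j$. For $\V{c}\in\nC^n$ put
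\[
x=U\V{c},\qquad \tilde x=\sum_{j=1}^n(\sgn\lambda_j)\,c_je_j,
\]
so that $\ft[x,x]=\ft[\tilde x,\tilde x]=\sum|\lambda_j||c_j|^2$. Suppose that $\V{c}$ is an eigenvector of the matrix $U^*JWU$, with eigenvalue $\zeta$. This means that $[Wx,e_j]=\zeta c_j$ for $j\le n$, and so by \eqref{orth}
\[
\ft[Wx,\tilde x]=\sum_{j=1}^n|\lambda_j|\,\overline{c_j}\,[Wx,e_j]=\zeta\sum_{j=1}^n|\lambda_j||c_j|^2 .
\]
Now \eqref{Wb} gives $|\zeta|\le C$.

\smallskip
\textbf{3.} \emph{The Riesz inequalities.} Apply Lemma~\ref{schur} with $\M{G}=U^*YU$ and $\M{R}=U^*KU$. Since $Y\ge I$,
\[
\|U\|^2\le\|U^*YU\|\le C+\sqrt2\,\|K\|_{\HS}\|U\|^2\le C+\tfrac12\|U\|^2 .
\]
Thus $\|U\|^2\le2C$ for every $n$. For arbitrary $\V{c}$, \eqref{orth} now gives $|\V{c}|^2=[x,\tilde x]\le\|x\|\sqrt{2C}\,|\V{c}|$. Therefore
\[
\frac1{2C}\sum|c_j|^2\le\Bigl\|\sum c_je_j\Bigr\|^2\le2C\sum|c_j|^2
\]
for all finite sums, and the $e_j$ form a Riesz basis of their closed span $\cK_+$.

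The subspace $\cE+\cK_+$ is closed and contains $\cF$, so it equals $\cK$. The sum is direct: if $x=\sum c_je_j$ lies in $\cE$, then $|c_j|=|[x,e_j]|=0$ by \eqref{orth}. Adjoining bases of the root subspaces in $\cE$ to the $e_j$ completes the proof.
\end{proof}

\section{Condition at a point and associated operator}\label{sloc}

We return to \eqref{sl}. Let $a\in\{-1,0,1\}$.

\begin{condition}[Condition at $a$]\label{ca}
There are numbers $\epsilon,\tau>0$, non-constant affine maps $\alpha,\beta:[0,\epsilon]\to[-1,1]$ with $\alpha(0)=\beta(0)=a$, and an absolutely continuous function $\rho\ge0$ on $[0,\epsilon]$, such that
\begin{enumerate}[(i)]
\item $1/\tau<(p\circ\beta)/(p\circ\alpha)<\tau$ almost everywhere;
\item $|r\circ\beta|=\rho\,|r\circ\alpha|$ almost everywhere, and $\int_0^\epsilon(p\circ\alpha)|\rho'|^2<\infty$;
\item the slopes $\alpha',\beta'$ satisfy $|\alpha'|\ne|\beta'|\rho(0)$.
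\end{enumerate}
\end{condition}

For $a=0,-1,1$ these are Conditions~3.5, 3.7 and~3.8 of \cite{BC3}, with the notion of smooth connection written out. We have omitted the local integrability of $p\circ\alpha$ and $p\circ\beta$, which is required there but will not be used. At $a=0$ the slopes may have any signs.

The use of an operator $J_0(I+X^*X)$, with $X$ built from a change of variable and a cut-off, is taken from \cite{Be,CL,BC2}. The particular $X$ below treats all three points and all choices of sides together.

\begin{lemma}\label{loc}
Assume the Condition at $a$. Then there is a bounded operator $P_a\ge0$ on $L_{2,|r|}$ such that the following hold for every $f\in\cF_{\max}$.
\begin{enumerate}[{\rm(a)}]
\item The function $P_af$ vanishes for $|x-a|\ge1/2$. It is absolutely continuous on each of $[-1,0]$ and $[0,1]$, with one-sided values at $0$, and $\int p|(P_af)'|^2<\infty$.
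\item $(P_af)(a-)+(P_af)(a+)=-2f(a)$, where a limit from outside $[-1,1]$ counts as zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Decrease $\epsilon$ so that the ranges of $\alpha$ and $\beta$ have length less than $1/2$. Let $\cG$ be the algebra of absolutely continuous functions $g$ on $[0,\epsilon]$ with $\int(p\circ\alpha)|g'|^2<\infty$. By (i), replacing $\alpha$ by $\beta$ here gives the same algebra. So $\cG$ contains $f\circ\alpha$ and $f\circ\beta$ for $f\in\cF_{\max}$. It also contains $\rho$, and the cut-off function
\[
\phi(t)=\int_t^\epsilon\frac1{p\circ\alpha}\bigg/\int_0^\epsilon\frac1{p\circ\alpha}.
\]
Put $s=|\beta'|\rho(0)/|\alpha'|$ and $c=(1+s)/2$. By (iii), $s\ne1$. Define
\[
X:L_{2,|r|}\to L_{2,|r\circ\beta|}(0,\epsilon),\qquad Xf=\phi\cdot(f\circ\alpha-c\,f\circ\beta).
\]
This operator is bounded by (ii), since $\rho$ is bounded.

Let $f\in\cF_{\max}$ and $g=\phi\cdot Xf$. Then $g\in\cG$, $g(0)=(1-c)f(a)$ and $g(\epsilon)=0$. The substitutions $x=\alpha(t)$ and $x=\beta(t)$ give
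\[
X^*Xf=\frac1{|\alpha'|}\,(\rho g)\circ\alpha^{-1}-\frac c{|\beta'|}\,g\circ\beta^{-1},
\]
where the terms are extended by zero outside the ranges of $\alpha$ and $\beta$, respectively. Both terms have the properties in (a), because $\rho g$ and $g$ belong to $\cG$ and vanish at $\epsilon$. Each term lives on one side of $a$, so the one-sided limits of $X^*Xf$ at $a$ add up to
\[
\Bigl(\frac{\rho(0)}{|\alpha'|}-\frac c{|\beta'|}\Bigr)g(0)
=\frac{(s-c)(1-c)}{|\beta'|}\,f(a)=-\frac{(1-s)^2}{4|\beta'|}\,f(a).
\]
Hence $P_a=8|\beta'|(1-s)^{-2}X^*X$ is as required.
\end{proof}

\section{Any number of essential boundary conditions}\label{smain}

We call the boundary conditions \emph{exceptional} if $k=1$ and $uv\ne0$.

\begin{theorem}\label{main}
Assume Condition~{\rm\ref{cbc}} and the following.
\begin{enumerate}[{\rm(a)}]
\item The coefficients $p$ and $r$ satisfy the Condition at $0$.
\item If the boundary conditions are exceptional, then $p$ and $r$ also satisfy the Condition at $a$ for at least one $a\in\{-1,1\}$.
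\end{enumerate}
Then the root subspaces of $A$ have bases whose union is a Riesz basis of $L_{2,|r|}\oplus\nC^2_{|\Delta|}$.
\end{theorem}

\begin{proof}
Let $Y_0=I+P_0+P_a$ in the exceptional case and $Y_0=I+P_0$ otherwise. Put $W_0=J_0Y_0$, and let $f\in\cF_{\max}$. By Lemma~\ref{loc}, the jump of $W_0f$ at $0$ is
\[
(Y_0f)(0+)+(Y_0f)(0-)=2f(0)-2f(0)=0,
\]
and so $W_0f\in\cF_{\max}$. The same lemma gives the values at the endpoints. In the non-exceptional cases $Y_0f=f$ there, so
\[
(W_0f)(-1)=-f(-1),\qquad (W_0f)(1)=f(1).
\]
In the exceptional case $(Y_0f)(a)=-f(a)$ and $(Y_0f)(-a)=f(-a)$, so
\[
(W_0f)(-1)=-af(-1),\qquad (W_0f)(1)=-af(1).
\]
Comparing with \eqref{fd}, we see that $W=W_0\oplus\M{B}$ maps $\cF$ into itself if
\[
\M{B}=\begin{cases}
\diag(-1,1),&k=0\text{ or }k=2,\\
-\M{I},&k=1,\ v=0,\\
\M{I},&k=1,\ u=0,\\
-a\M{I},&k=1,\ uv\ne0.
\end{cases}
\]
Finally, $JW$ differs from $Y_0\oplus\M{I}\ge I$ by an operator of rank at most two. Theorem~\ref{crit} applies.
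\end{proof}

\begin{remark}
Theorem~\ref{main} contains Theorems~5.1, 5.2 and~6.1 of \cite{BC3}, which treat $k=0$, $k=2$ and $k=1$, respectively. All three assume (a). In the exceptional case \cite[Theorem~6.1]{BC3} assumes the Conditions at both $-1$ and $1$, together with the linking Condition~4.1 of that paper, so (b) holds. The endpoint hypotheses imposed in \cite{BC3} for $k=2$, and for $k=1$ with $uv=0$, can be dropped entirely.
\end{remark}

\begin{example}
In \eqref{ex} we have $k=2$. The Condition at $0$ holds with $\alpha(t)=-t$, $\beta(t)=-2t$ and $\rho=1$. So \eqref{ex} has the Riesz basis property. The same is true for every integrable $r$ with $xr(x)>0$ which is constant on one side of $0$ near that point.
\end{example}

We close by explaining why the exceptional case needs some extra hypothesis. This is not used above.

\begin{remark}
Let $\M{N}\V{b}(f)=\V{0}$ be the antiperiodic boundary conditions, so that $k=1$ and $u=v=1$. Suppose that $A$ has the Riesz basis property. By the necessity part of the criterion of \cite{C} (see \cite[Theorem~2.2]{BC3}), there is a bounded $W$ with $JW\ge I$ and $W\cF\subset\cF$. Write $W(f,0,0)=(h,z_1,z_2)$ and define $W_1f=h-z_1/2$. By \eqref{fd}, $W_1$ preserves
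\[
\{f\in\cF_{\max}: f(-1)+f(1)=0\},
\]
which is the form domain of the antiperiodic problem. Moreover $J_0W_1$ differs from the compression of $JW$ to $L_{2,|r|}$ by an operator of rank at most one. The antiperiodic operator satisfies the hypotheses of Section~\ref{scrit} (see \cite{CL}), so by Theorem~\ref{crit} it has the Riesz basis property. However, \cite{BC1} gives a weight which satisfies a Beals type condition at $0$ and for which the antiperiodic problem lacks this property. For that weight $A$ lacks it too, for every $\M{M}$ allowed by Condition~\ref{cbc}.
\end{remark}

\end{document}
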